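# Selmer cocycles and pairings, with an application to elliptic curves

Claude

*Autonomous unpublished manuscript*

For an elliptic curve over a number field, Cassels's alternating pairing shows that the $p$-Selmer group modulo its divisible part has square order. Nekovář's work on the parity conjecture rests on an analogue of this pairing over an Iwasawa algebra $\Lambda$. Perrin-Riou [15] gave another construction, for a lattice $T$ in an ordinary representation and its Tate dual $\check T$. It leads to her main theorem [15, Théorème 4.2.1]: over a $\mathbb Z_p^2$-extension, and over every $\mathbb Z_p$-extension inside it, the involution $\gamma\mapsto\gamma^{-1}$ exchanges the characteristic series of the torsion parts of the dual Selmer groups $X(T)$ and $X(\check T)$.

We give a short construction of such a pairing (Theorem 3.2.1) and deduce her theorem (Theorem 4.1.1). The argument is the same for every $\mathbb Z_p^r$-extension. Of her hypotheses it uses only a weakened form of the local one at $p$.

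Earlier proofs follow two routes. The first passes through finite layers or specializations.

- Greenberg [4] twists and counts over the cyclotomic extension. Hao and Lim [6] extend his method to the non-torsion case, and treat several variables by induction under a finiteness hypothesis.
- Perrin-Riou takes limits of Flach's pairings [2] for suitable twists, climbs to two variables with control theorems, and descends again while keeping track of Tamagawa numbers.
- Howard [8] specializes at height one primes in the anticyclotomic case. Lai, Longhi, Tan and Trihan [10] take limits of Cassels–Tate pairings for abelian varieties.

The second route is Nekovář's [13]. It combines Selmer complexes with Grothendieck duality in the derived category and an analysis of local error terms.

The principle of our proof is to dualize the module of Selmer *cocycles* instead of the module of Selmer classes. The resulting module $\Omega$ has the same torsion as the dual Selmer group, and it represents Selmer cocycles with arbitrary coefficients exactly. So $\operatorname{Ext}^1(\Omega,\Lambda)$ measures the obstruction to lifting a Selmer cocycle from $\Lambda/f$ to $\Lambda$. By Poitou–Tate duality, the obstructions that vanish locally form the torsion of the other dual Selmer group. The local obstructions are pseudo-null because the local analogues of $\Omega$ are torsion-free. This needs no twist, global control theorem, descent, Tamagawa number or duality of complexes, and no previously constructed Cassels–Tate pairing.

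The closest earlier construction is that of [13, Chapter 10], to which we owe the idea of taking a Bockstein map in a cone of $\Lambda$-adic cochains. The cochain formulas of §3 are modelled on those of Tate and Flach; see Morgan and Smith [12] for finite modules. Without local conditions, $\Omega$ is a form of Jannsen's module $Y$ [9]. The simplification comes from using it with local conditions, in Propositions 2.4.2 and 3.1.1. We neither need nor reprove the explicit error terms in the intermediate results of [15, §3].

## Contents

1. Algebraic preliminaries
2. Selmer modules and local conditions
3. Construction of the pairing
4. Consequences
5. The dihedral case

## 1. Algebraic preliminaries

**1.1. Adjoints.** Let $p$ be an odd prime, $\Gamma\cong\mathbb Z_p^r$ with $r\ge1$, $\Lambda=\mathbb Z_p[[\Gamma]]$ and $Q=\operatorname{Frac}\Lambda$. Let $\iota$ be the involution induced by $\gamma\mapsto\gamma^{-1}$, and $M^\iota$ the twist of a module $M$ by $\iota$. The Pontryagin dual $M^\vee$ carries the action $(f\lambda)(m)=\lambda(fm)$.

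For $M$ finitely generated, $t(M)$ is its torsion submodule and $a^1(M)$ is the torsion module $\operatorname{Ext}^1_\Lambda(M,\Lambda)$. A pseudo-isomorphism is a map that becomes an isomorphism at every height one prime. For $r=1$ this means that its kernel and cokernel are finite.

For $f\ne0$, the sequence $0\to\Lambda\xrightarrow{f}\Lambda\to\Lambda/f\to0$ gives
$$a^1(M)[f]=\operatorname{coker}\big(\operatorname{Hom}_\Lambda(M,\Lambda)\to\operatorname{Hom}_\Lambda(M,\Lambda/f)\big).\tag{1}$$
The maps $\varphi:M\to\Lambda/f$ and $g\varphi:M\to\Lambda/fg$ define the same element of $a^1(M)$.

**1.1.1. Lemma.** *The restriction map*
$$a^1(M)\to a^1(t(M))=\operatorname{Hom}_\Lambda(t(M),Q/\Lambda),\qquad[\varphi]\mapsto f^{-1}\varphi|_{t(M)},$$
*is a pseudo-isomorphism. In particular, $a^1(M)$ is pseudo-null if $M$ is torsion-free.*

*Proof.* Ext commutes with localization. Over a discrete valuation ring, $M$ is the direct sum of $t(M)$ and a free module. □

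**1.2. Representing cocycles.** Let a profinite group $H$ act continuously on a free $\Lambda$-module $\mathbf T$ of finite rank, and put $\mathbf A=\mathbf T\otimes_\Lambda\Lambda^\vee$. All cochains are continuous. Let $N$ be a finitely generated $\Lambda$-module with trivial $H$-action. Each $\lambda\in N^\vee$ defines a map $N\to\Lambda^\vee$, $n\mapsto(g\mapsto\lambda(gn))$, and hence a map $\lambda_*:\mathbf T\otimes_\Lambda N\to\mathbf A$.

Let $W\subset H^1(H,\mathbf A)$ be a submodule with $W^\vee$ finitely generated. Let $\widetilde W$ be the discrete module of cocycles whose class lies in $W$. Put
$$\Omega=\widetilde W^\vee,\qquad Z(N)=\{a\in Z^1(H,\mathbf T\otimes_\Lambda N):\lambda_*a\in\widetilde W\text{ for all }\lambda\in N^\vee\}.$$

**1.2.1. Lemma.** *The module $\Omega$ is finitely generated and $t(\Omega)=t(W^\vee)$. There is an isomorphism $Z(N)\cong\operatorname{Hom}_\Lambda(\Omega,N)$, $a\mapsto\varphi_a$, natural in $N$ and characterized by*
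$$\lambda(\varphi_a(y))=y(\lambda_*a)\qquad(y\in\Omega,\ \lambda\in N^\vee).$$

*Proof.* The dual of the exact sequence $\mathbf A\xrightarrow{d}\widetilde W\to W\to0$ is $0\to W^\vee\to\Omega\to\mathbf A^\vee$, and $\mathbf A^\vee$ is free of finite rank. This proves the first sentence.

Pontryagin duality gives $N=\operatorname{Hom}_\Lambda(N^\vee,\Lambda^\vee)$. So $\mathbf T\otimes_\Lambda N=\operatorname{Hom}_\Lambda(N^\vee,\mathbf A)$, with the topology of pointwise convergence. A cocycle $a$ with values in this module is therefore the same thing as a linear map $\lambda\mapsto\lambda_*a$ from $N^\vee$ to $Z^1(H,\mathbf A)$. Hence $Z(N)=\operatorname{Hom}_\Lambda(N^\vee,\widetilde W)=\operatorname{Hom}_\Lambda(\Omega,N)$. □

## 2. Selmer modules and local conditions

**2.1. Notation.** Let $F$ be a number field and $S$ a finite set of places containing those above $p$ and $\infty$. Put $G=G_{F,S}$. Unless stated otherwise, $v$ runs through the finite places in $S$, and $G_v$ is the absolute Galois group of $F_v$.

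Let $V$ be a $p$-adic representation of $G$, $T$ a stable lattice and $U=V/T$. Put $\check V=V^*(1)$, $\check T=T^*(1)$ and $\check U=\check V/\check T$. For $v\mid p$, fix a $G_v$-stable subspace $V_v^+$ of $V$, and let $\check V_v^+\subset\check V$ be its annihilator. Write $V_v^-$ and $\check V_v^-$ for the quotients. In the ordinary case of [15], the two subspaces are $\operatorname{Fil}^1_vV$ and $\operatorname{Fil}^1_v\check V$.

Let $F_\infty/F$ be a Galois extension with group $\Gamma$, and $F_n$ the fixed field of $\Gamma_n=\Gamma^{p^n}$. Our only hypothesis, in force throughout, is
$$H^0(F_{n,w},V_v^-)=H^0(F_{n,w},\check V_v^-)=0\quad\text{for all }n\text{ and all }w\mid v\mid p.\tag{H}$$

**2.2. Selmer groups and Iwasawa modules.** The definitions are those of [15, §2]. For $k/F_v$ finite, $H^1_f(k,V)$ is the unramified subspace if $v\nmid p$, and the image of $H^1(k,V_v^+)$ if $v\mid p$. Its image in $H^1(k,U)$ is $H^1_f(k,U)$. We write $H^1(F_{n,v},\cdot)=\bigoplus_{w\mid v}H^1(F_{n,w},\cdot)$, and similarly for $H^1_f$.

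These local conditions define $H^1_f(F_n,U)\subset H^1(G_{F_n,S},U)$, with direct limit $H^1_f(F_\infty,U)$. We put
$$X(F_\infty,T)=\operatorname{Hom}(H^1_f(F_\infty,\check U),\mathbb Q_p/\mathbb Z_p),\qquad(\gamma x)(s)=x(\gamma^{-1}s).$$

Let $\mathbf T=T\otimes\Lambda$, where $g\in G$ acts on $\Lambda$ by the inverse of its image in $\Gamma$. Then $\mathbf T$ is the inverse limit of the modules $\mathbf T_n=T\otimes\mathbb Z_p[\Gamma/\Gamma_n]$, and $\mathbf A=\mathbf T\otimes_\Lambda\Lambda^\vee$ is the direct limit of the $\mathbf T_n\otimes\mathbb Q_p/\mathbb Z_p$ under the norm maps. Shapiro's lemma gives
$$H^1(G_v,\mathbf T)=\varprojlim H^1(F_{n,v},T),\qquad H^1(G_v,\mathbf A)=\varinjlim H^1(F_{n,v},U),$$
and likewise for $G$. Put $W_v=\varinjlim H^1_f(F_{n,v},U)$. Then $W=H^1_f(F_\infty,U)$ consists of the classes in $H^1(G,\mathbf A)$ that restrict into $W_v$ for every $v$.

Let $\mathbf T'=\operatorname{Hom}_\Lambda(\mathbf T,\Lambda(1))$. This is the module attached in the same way to $\check T$, with its $\Lambda$-action twisted by $\iota$. A prime marks the objects attached to $\mathbf T'$. Thus $\mathbf A'=\mathbf T^\vee(1)$ and $\mathbf A=(\mathbf T')^\vee(1)$, and the modules to be paired are
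$$X=(W')^\vee=X(F_\infty,T),\qquad X'=W^\vee=X(F_\infty,\check T)^\iota.$$

The duals of $W$ and $W_v$ are finitely generated, by the usual application of Nakayama's lemma. So §1.2 attaches $\Omega$ and $Z(N)$ to $W$, and $\Omega_v$ and $Z_v(N)$ to $W_v$. A global cocycle lies in $Z(N)$ if and only if its restrictions lie in the $Z_v(N)$. Restriction of cocycles induces maps $\Omega_v\to\Omega$.

**2.3. Duality.** We recall the classical results that we use. For a $G$-module $M$, put
$$C_c^i(M)=C^i(G,M)\oplus\bigoplus_vC^{i-1}(G_v,M),\qquad d(a,a_v)=(da,\ a-da_v).$$
Here and below, restriction to $G_v$ is omitted from the notation. The cohomology of this complex is $H^i_c(M)$. Cup products are given by
$$(a,a_v)\cup b=(a\cup b,\ a_v\cup b),\qquad b\cup(a,a_v)=(b\cup a,\ (-1)^{\deg b}\,b\cup a_v).$$
They are graded commutative on cohomology. Indeed, the usual proof by reversing the arguments of homogeneous cochains commutes with restriction.

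Let $M$ be finite of $p$-power order, and let $N$ be a finite abelian $p$-group with trivial action.

- **Local duality** [14, (7.2.6)]. The pairing $\operatorname{inv}_v(x\cup y)$ between $H^1(G_v,M)$ and $H^1(G_v,M^\vee(1))$ is perfect.
- **Poitou–Tate duality** ([14, VIII §6]; for this formulation see [11, §4.2]). There is a natural isomorphism $\operatorname{tr}:H^3_c(N(1))\to N$ with $\operatorname{tr}(0,e_v)=\sum_v\operatorname{inv}_v(e_v)$. The pairing $\operatorname{tr}(x\cup y)$ between $H^2_c(M)$ and $H^1(G,M^\vee(1))$ is perfect.

All these groups are finite. Passing to the limit, the statements therefore hold for $M=\mathbf T$ or $\mathbf T'$ and for $N$ finitely generated over $\Lambda$.

Under local duality, $H^1_f(k,V)$ and $H^1_f(k,\check V)$ are exact annihilators of each other. For $v\nmid p$ see [1, Proposition 3.8]. For $v\mid p$, the annihilator of the image of $H^1(k,V_v^+)$ is the kernel of $H^1(k,\check V)\to H^1(k,\check V_v^-)$, which is $H^1_f(k,\check V)$.

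**2.4. The local conditions.** Hypothesis (H) enters the construction only through the next lemma. No uniformity in $n$ is required.

**2.4.1. Lemma.** *For each $n$, the map $H^1(F_{n,v},U)/H^1_f(F_{n,v},U)\to H^1(G_v,\mathbf A)/W_v$ has finite kernel.*

*Proof.* Put $k=F_{n,w}$ and $k_\infty=kF_\infty$. Let $J\subset H^1(k,U)$ consist of the classes that fall into $H^1_f$ over some finite layer of $k_\infty/k$. We must show that $H^1_f(k,U)$ has finite index in $J$.

Suppose $v\nmid p$, and let $I$ be the inertia group of $k$. Since $k_\infty/k$ is unramified, $J$ lies in the unramified subgroup $U^I/(\mathrm{Frob}-1)U^I$. In this group, $H^1_f(k,U)$ is the image of $V^I$. The map $V^I\to U^I$ has finite cokernel, which settles this case.

Suppose $v\mid p$. Let $U^+$ be the image of $V_v^+$ in $U$, and $U^-=U/U^+$. The kernel of $H^1(k,U)\to H^1(k,U^-)$ is the image of $H^1(k,U^+)$. It contains $H^1_f(k,U)$ with finite index, because $H^1(k,V_v^+)\to H^1(k,U^+)$ has finite cokernel.

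The image of $J$ in $H^1(k,U^-)$ dies over $k_\infty$. So it lies in $H^1(\Delta,B)$, where $\Delta=\operatorname{Gal}(k_\infty/k)$ and $B=H^0(k_\infty,U^-)$. This group is dual to $\operatorname{Tor}_1^R(B^\vee,\mathbb Z_p)$, where $R=\mathbb Z_p[[\Delta]]$. The support of that finitely generated $R$-module is contained in the support of $B^\vee\otimes_R\mathbb Z_p=H^0(k,U^-)^\vee$, which is a finite module by (H). Hence $H^1(\Delta,B)$ is finite. □

Let $L_v\subset H^1(G_v,\mathbf T)$ be the set of classes of cocycles in $Z_v(\Lambda)$. Thus $c\in L_v$ means that $\lambda_*c\in W_v$ for all $\lambda\in\Lambda^\vee$.

**2.4.2. Proposition.**

1. *$H^1(G_v,\mathbf T)/L_v$ is torsion-free.*
2. *$L_v$ is the exact annihilator of $W'_v$. In particular, $\operatorname{inv}_v(l\cup m)=0$ in $\Lambda$ for $l\in L_v$ and $m\in L'_v$.*
3. *$\Omega_v$ is torsion-free.*

*Proof.* (1) If $f\ne0$, then $f\Lambda^\vee=\Lambda^\vee$ and $(f\lambda)_*c=\lambda_*(fc)$. So $fc\in L_v$ implies $c\in L_v$.

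(2) Write $c=(c_n)$ with $c_n\in H^1(F_{n,v},T)$. Let $D_n$ be the image of $\mathbb Q_pc_n$ in $H^1(F_{n,v},U)$. The module $\Lambda^\vee$ is generated by the characters "$p^{-j}$ times the coefficient of $1$ in $\mathbb Z_p[\Gamma/\Gamma_n]$". For such a character, $\lambda_*c$ is the image of $p^{-j}c_n$. So $c\in L_v$ if and only if every $D_n$ maps into $W_v$.

Since $D_n$ is divisible, Lemma 2.4.1 makes this equivalent to $D_n\subset H^1_f(F_{n,v},U)$ for all $n$. This inclusion says that the image of $\mathbb Q_pc_n$ in $H^1(F_{n,v},V)/H^1_f(F_{n,v},V)$ lies in a lattice, that is, vanishes. Equivalently, $c_n$ annihilates $H^1_f(F_{n,v},\check V)$, or again its image $H^1_f(F_{n,v},\check U)$. This holds for all $n$ exactly when $c$ annihilates $W'_v$.

For the second assertion, $\lambda(\operatorname{inv}_v(l\cup m))=\operatorname{inv}_v(l\cup\lambda_*m)=0$ for every $\lambda\in\Lambda^\vee$.

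(3) By (1) and (2) for $\mathbf T'$, the module $W_v^\vee=H^1(G_v,\mathbf T')/L'_v$ is torsion-free. Apply Lemma 1.2.1. □

## 3. Construction of the pairing

**3.1. An exact sequence.**

**3.1.1. Proposition.** *There is a natural exact sequence*
$$0\to t(X)\to a^1(\Omega)\to\bigoplus_va^1(\Omega_v).$$

*Proof.* Dualize the exact sequence
$$0\to W'\to H^1(G,\mathbf A')\to\bigoplus_vH^1(G_v,\mathbf A')/W'_v.$$
By §2.3 and Proposition 2.4.2(2), $X$ is the quotient of $H^2_c(\mathbf T)$ by the classes $(0,l_v)$ with $l_v\in Z_v(\Lambda)$. Since $Z_v(\Lambda)$ contains the coboundaries,
$$X=\frac{\{\text{cocycles in }C^2_c(\mathbf T)\}}{\{(da,\ a-l_v):a\in C^1(G,\mathbf T),\ l_v\in Z_v(\Lambda)\}}.\tag{2}$$
On the other hand, for $f\ne0$, formula (1) and Lemma 1.2.1 give
$$a^1(\Omega)[f]=Z(\Lambda/f)/\operatorname{im}Z(\Lambda),\qquad a^1(\Omega_v)[f]=Z_v(\Lambda/f)/\operatorname{im}Z_v(\Lambda).\tag{3}$$

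A continuous cochain with values in $f\mathbf T$ is uniquely divisible by $f$, and one with values in $\mathbf T/f$ lifts to $\mathbf T$. Let $E_f$ be the module of families $(a,l_v)$ as in (2) for which $(da,a-l_v)$ is divisible by $f$. We define two maps on $E_f$.

- The first sends $(a,l_v)$ to the class in $X$ of the cocycle $\xi=f^{-1}(da,a-l_v)$. By (2), its image is $X[f]$.
- The second sends $(a,l_v)$ to the class of $\bar a=a\bmod f$ in $a^1(\Omega)[f]$. The $\bar a$ that occur are exactly the cocycles whose restrictions lift to the $Z_v(\Lambda)$. By (3), its image is the kernel of $a^1(\Omega)[f]\to\bigoplus_va^1(\Omega_v)$.

These two maps have the same kernel. Indeed, suppose $\xi=(db,b-m_v)$ with $m_v\in Z_v(\Lambda)$. Then $z=a-fb$ is a cocycle with restrictions $l_v-fm_v$, so $z$ lies in $Z(\Lambda)$ and lifts $\bar a$. Conversely, suppose $z\in Z(\Lambda)$ lifts $\bar a$. Put $b=(a-z)/f$ and $m_v=(l_v-z)/f$. Then $m_v\in Z_v(\Lambda)$ by Proposition 2.4.2(1), and $\xi=(db,b-m_v)$.

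We obtain the required sequence on $f$-torsion. The map $E_f\to E_{fg}$ given by multiplication by $g$ changes neither $\xi$ nor the class in $a^1(\Omega)$. We may therefore take the union over $f$. □

**3.2. Duality over a $\mathbb Z_p^r$-extension.**

**3.2.1. Theorem.** *Assume (H). There is a natural pairing*
$$C_T:t(X(F_\infty,T))\times t(X(F_\infty,\check T))\to Q/\Lambda,$$
*linear in the first variable and $\iota$-semilinear in the second, with the following properties.*

1. *The induced map $t(X(F_\infty,T))\to a^1\big(t(X(F_\infty,\check T))^\iota\big)$ is a pseudo-isomorphism.*
2. *$C_T(x,y)=\iota\,C_{\check T}(y,x)$.*

*Proof.* By Lemma 1.2.1, $t(\Omega)=t(X')$. Define $C_T$ by the composite
$$t(X)\to a^1(\Omega)\to\operatorname{Hom}_\Lambda(t(X'),Q/\Lambda).$$
The $\Omega_v$ are torsion-free, so the $a^1(\Omega_v)$ are pseudo-null. The first arrow is therefore a pseudo-isomorphism, by Proposition 3.1.1. So is the second, by Lemma 1.1.1. This proves the first property.

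For the second, choose $f\ne0$ killing $x\in t(X)$ and $y\in t(X')$. Represent $x$ and $y$ by cocycles $\xi=(\alpha,\alpha_v)$ and $\eta=(\beta,\beta_v)$ with
$$f\xi=(da,\ a-l_v),\qquad f\eta=(db,\ b-m_v),$$
where $(a,l_v)\in E_f$ and $(b,m_v)\in E'_f$. By construction, $C_T(x,y)=f^{-1}\varphi_{\bar a}(y)$. For every $\lambda\in(\Lambda/f)^\vee$,
$$\lambda(\varphi_{\bar a}(y))=y(\lambda_*\bar a)=\operatorname{tr}(\eta\cup\lambda_*\bar a)=\lambda(\operatorname{tr}(\eta\cup\bar a)).$$
The same construction applied to $\mathbf T'$ gives $\iota C_{\check T}$. Using graded commutativity, we get
$$C_T(x,y)=f^{-1}\operatorname{tr}(\bar a\cup\eta),\qquad\iota\,C_{\check T}(y,x)=f^{-1}\operatorname{tr}(\xi\cup\bar b).$$

Since $a\equiv l_v\pmod f$ on $G_v$, the difference $\xi\cup\bar b-\bar a\cup\eta$ is the reduction modulo $f$ of
$$\omega=(\alpha\cup b-a\cup\beta,\ \ \alpha_v\cup b+l_v\cup\beta_v)\in C^3_c(\Lambda(1)).$$
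Now
$$f\omega=(da\cup b-a\cup db,\ \ a\cup b-l_v\cup m_v)=d(a\cup b,0)-(0,l_v\cup m_v).$$
So $\omega$ is a cocycle, and $f\operatorname{tr}(\omega)=-\sum_v\operatorname{inv}_v(l_v\cup m_v)=0$ by Proposition 2.4.2(2). As $\Lambda$ is a domain, $\operatorname{tr}(\omega)=0$. □

**3.2.2. Remark.** Conjugating a map $G_v\to G$ changes restriction of cochains by the standard homotopy. The resulting isomorphism of complexes $C_c$ is the identity on the global component and respects the duality pairings. It does not change the cochain $a$ attached to $x$, so $C_T$ is independent of these choices. In particular, $C_T$ is compatible with isomorphisms of the data $(F_\infty/F,S,T,(V_v^+))$.

## 4. Consequences

**4.1. The functional equation.** Write $\operatorname{char}$ for the characteristic ideal.

**4.1.1. Theorem.** *Assume (H) for $F_\infty/F$. Let $L_\infty/F$ be any $\mathbb Z_p^s$-extension inside $F_\infty$, with $1\le s\le r$. Over $\mathbb Z_p[[\operatorname{Gal}(L_\infty/F)]]$, the modules $t(X(L_\infty,T))$ and $t(X(L_\infty,\check T))^\iota$ are pseudo-isomorphic. In particular,*
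$$\operatorname{char}t(X(L_\infty,T))=\iota\big(\operatorname{char}t(X(L_\infty,\check T))\big).$$

*Proof.* Hypothesis (H) passes to $L_\infty$, so Theorem 3.2.1 applies to it directly. A finitely generated torsion module and its adjoint have the same elementary divisors at each height one prime, and are therefore pseudo-isomorphic. □

Thus characteristic series $f_T$ and $f_{\check T}$ can be chosen with $\rho(f_T)=\rho^{-1}(f_{\check T})$ for every continuous character $\rho:\operatorname{Gal}(L_\infty/F)\to\mathbb C_p^\times$.

The hypotheses $\mathrm{Hyp}(F_\infty,V)$ and $\mathrm{Hyp}(F_\infty,\check V)$ of [15] require, among other things, that $V_v^-$ and $\check V_v^-$ have no invariants over $F_{\infty,w}$. They therefore imply (H). Taking $r=2$ and $s=2,1$ gives both parts of [15, Théorème 4.2.1].

We also recover the statement on pseudo-null submodules in [15, Corollaire 3.3.2].

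**4.1.2. Corollary.** *Suppose that $X(F_\infty,\check T)$ is torsion and that $B=H^0(F_\infty,U)$ is finite. Then every pseudo-null submodule of $X(F_\infty,T)$ is finite, and is zero if $B=0$.*

*Proof.* The module $a^1(X')=\operatorname{Hom}_\Lambda(X',Q/\Lambda)$ has no nonzero pseudo-null submodule. A pseudo-null submodule of $X$ therefore embeds in the kernel of $a^1(\Omega)\to a^1(X')$. By the exact sequence $0\to X'\to\Omega\to\mathbf A^\vee\to B^\vee\to0$, this kernel is a quotient of $a^1(\Omega/X')=\operatorname{Ext}^2_\Lambda(B^\vee,\Lambda)$. □

**4.2. Ranks.** Nothing above requires the two modules to have the same rank. For completeness, we give the standard computation that decides when one is torsion along with the other.

**4.2.1. Proposition.** *Under (H), $\operatorname{rank}_\Lambda X(F_\infty,\check T)-\operatorname{rank}_\Lambda X(F_\infty,T)$ equals*
$$\delta=\sum_{v\mid p}[F_v:\mathbb Q_p]\dim V_v^+-\sum_{v\mid\infty}\dim H^0(F_v,V).$$

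*Proof.* Write $h$ for the dimension of a cohomology group. The Greenberg–Wiles formula (cf. [14, (8.7.9)]) reads
$$h^1_f(F_n,V)-h^1_f(F_n,\check V)=h^0(F_n,V)-h^0(F_n,\check V)+\sum_w\big(h^1_f(F_{n,w},V)-h^0(F_{n,w},V)\big),$$
where $w$ runs through all places above $S$. A finite place $w\nmid p$ contributes $0$. A place $w\mid p$ contributes $[F_{n,w}:\mathbb Q_p]\dim V_v^+$, by (H) and the local Euler characteristic formula. The infinite places split completely in $F_n$. So the right side is $p^{rn}\delta+O(1)$.

For $i=1,2$, the groups $H^i(\Gamma_n,H^0(F_\infty,U))$ have bounded corank. Inflation–restriction and Lemma 2.4.1 then give $h^1_f(F_n,V)=\operatorname{rank}_{\mathbb Z_p}X'_{\Gamma_n}+O(1)$, and likewise for $\check V$ and $X$. Finally, $p^{-rn}\operatorname{rank}_{\mathbb Z_p}M_{\Gamma_n}$ tends to $\operatorname{rank}_\Lambda M$ for every finitely generated $M$ [7]. □

**4.2.2. Remark.** In [15], $X(F_\infty,\check T)$ is assumed torsion and $X(F_\infty,T)$ is then treated as torsion. This is correct exactly when $\delta=0$, as for elliptic curves. Otherwise the characteristic series in her theorem must be read as that of the torsion submodule.

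The case $\delta\ne0$ does occur under her hypotheses. Take $F$ imaginary quadratic with $p$ unramified, and $F_\infty$ its $\mathbb Z_p^2$-extension. Take $V=\mathbb Q_p(\chi)$, with $\chi$ a quadratic character that is unramified and nontrivial at each $v\mid p$. Then $V_v^+=0$, so the classes in $H^1_f(F_\infty,U)$ are unramified everywhere. The unramified Iwasawa module of a $\mathbb Z_p^2$-extension is torsion [3], and hence so is $X(F_\infty,\check T)$. But $\delta=-1$.

## 5. The dihedral case

**5.1. Elliptic curves.** Let $E/F$ be an elliptic curve with good ordinary reduction above $p$. Take $T=T_pE$, and let $V_v^-$ be the rational Tate module of the reduced curve. Then $H^1_f(F_n,U)$ is the classical $p^\infty$-Selmer group [5, §2]. Hypothesis (H) holds for every $F_\infty$, because the reduced curve has finitely many points over each finite field.

The Weil pairing gives an isomorphism $e:T\to\check T$ which respects the subspaces at $p$ and has transpose $-e$. On $t(X(F_\infty,T))$, put $\langle x,y\rangle=C_T(x,ey)$. By Theorem 3.2.1 and Remark 3.2.2,
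$$\iota\langle y,x\rangle=C_{\check T}(ex,y)=C_T(x,-ey)=-\langle x,y\rangle.$$
So this form is skew-Hermitian, and it is perfect at every height one prime.

**5.2. The alternating form.** Suppose now that $E$ is defined over $\mathbb Q$, that $F=K$ is imaginary quadratic, and that $F_\infty=D_\infty$ is its anticyclotomic $\mathbb Z_p$-extension. We recover the consequences drawn in [15, §§5.4 and 5.6].

**5.2.1. Corollary.** *Let $X=X(D_\infty,T_pE)$. Then $t(X)$ carries an alternating $\Lambda$-bilinear form with values in $Q/\Lambda$, perfect at every height one prime, including $(p)$. Hence $t(X)$ is pseudo-isomorphic to $M\oplus M$ for some $M$, its characteristic ideal is a square, and*
$$\operatorname{corank}_{\mathbb Z_p}\operatorname{Sel}_{p^\infty}(E/K)\equiv\operatorname{rank}_\Lambda X\pmod2.$$

*Proof.* Take $S$ stable under complex conjugation $c$. Then $c$ acts on all the data and induces $\iota$ on $\Lambda$. By Remark 3.2.2, $\langle cx,cy\rangle=\iota\langle x,y\rangle$. The form $[x,y]=\langle x,cy\rangle$ is bilinear, and
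$$[y,x]=-\iota\langle cx,y\rangle=-\langle x,cy\rangle=-[x,y].$$
It is alternating because $p$ is odd. Over a discrete valuation ring, the elementary divisors of a module of finite length with a perfect alternating form occur in pairs. This gives $M$.

By Mazur's control theorem [5, Theorem 1.2], the corank in the statement is $\operatorname{rank}_{\mathbb Z_p}X_\Gamma$. This equals $\operatorname{rank}_\Lambda X+2\operatorname{rank}_{\mathbb Z_p}M_\Gamma$. □
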